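\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{conclusion*}{Conclusion}
\renewcommand{\thetable}{\Roman{table}}
\renewcommand{\arraystretch}{1.25}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\Gt}{\mathsf{G}_2}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title[Cohomogeneity one manifolds up to dimension ten]{The homology of cohomogeneity one manifolds\\ up to dimension ten}
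\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which sequences of abelian groups are the integral homology of a compact simply connected cohomogeneity one manifold of dimension at most ten.
\end{abstract}

\maketitle

\section*{Introduction}

A closed manifold has cohomogeneity one if a compact connected Lie group acts smoothly on it with a hypersurface as an orbit. These manifolds are a main source of examples in Riemannian geometry, in particular in non-negative and positive curvature \cite{GZ,GWZ}. Each is described by four compact groups, but its topology, and especially the torsion in its homology, is hard to read from that description.

Hoelscher classified the simply connected examples in dimensions 5, 6 and 7 in \cite{H1}. The homology of the primitive 7-dimensional families was found by Grove, Wilking and Ziller \cite{GWZ} and by Escher and Ultman \cite{EU}. Hoelscher treated the other families in \cite{H2}. His main theorem says that in dimensions up to 7 the homology is that of a symmetric space, except for 7-manifolds with $H_2=0$ and $H_3$ cyclic, and 7-manifolds with $H_2\in\{\Z,\Z^2,\Z\oplus\Z/2\}$ and $H_3$ an extension of two cyclic groups. It leaves open the extension problem and the question of which groups occur.

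In higher dimensions there are rational results. Cohomogeneity one manifolds are rationally elliptic \cite{GH}, and Herrmann \cite{He} listed the exponents of rationally elliptic 8- and 9-manifolds. There are also classifications for particular groups, such as Gambioli's for $\SU(3)$ in dimension 8 \cite{Ga}. Here we give the exact list of integral homology groups up to dimension 10, for all groups. Write $W=\SU(3)/\SO(3)$.

\begin{main}\label{A}
Let $2\le n\le 10$. A sequence of abelian groups is the integral homology of a compact simply connected cohomogeneity one $n$-manifold if and only if it is the homology of an $n$-manifold of the form $S$ or $S\times E$. Here $E$ is a manifold from Table \ref{t:exc}, and $S$ is a (possibly empty) product of symmetric spaces taken from
\[
S^m\ (m\ge2),\qquad \CP^m,\qquad \HP^2,\qquad W,\qquad \Gt/\SO(4).
\]
\end{main}

\begin{table}[ht]
\begin{tabular}{|c||c|c|c|l|}
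\hline
$E$ & $H_2$ & $H_3$ & $H_4$ & parameters\\
\hline\hline
$E^7_{k,r}$ & $\Z^k$ & $\Z/r$ & $0$ & $k\in\{0,1,2\}$, $r\ge1$\\
\hline
$Y^7_r$ & $\Z\oplus\Z/2$ & $\Z/r$ & $\Z/2$ & $r\ge1$ odd\\
\hline
$X^8$ & $\Z\oplus\Z/2$ & $0$ & $\Z^2$ & \\
\hline
\end{tabular}
\smallskip
\caption{The exceptional manifolds, constructed in Section \ref{s:real}.}\label{t:exc}
\end{table}

In dimension 7 the group $H_3$ is therefore always cyclic, which solves the extension problems of \cite{H2}. The following statements can also be read from the list. For the last one, use $E^7_{0,r}\times S^{n-7}$ when $n\ge9$.

\begin{maincor}
Let $M$ range over compact simply connected cohomogeneity one $n$-manifolds.
\begin{enumerate}
\item If $n\le10$, the torsion of $H_2(M)$ has order at most 2, the torsion of $H_3(M)$ is cyclic, and odd torsion occurs only in degrees $3$ and $n-4$.
\item For $n=8$ there are exactly fifteen possibilities for $H_*(M)$. All except $H_*(X^8)$ are the homology of a symmetric space.
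\item The number of possibilities for $H_*(M)$ is finite if and only if $n\le6$ or $n=8$.
\end{enumerate}
\end{maincor}

The bound on $n$ in Theorem \ref{A} is optimal. In dimension 11 the torsion can depend on two independent parameters (Section \ref{s:11}), and we do not obtain a list there.

By Poincar\'e duality and universal coefficients, the homology of a closed simply connected manifold of given dimension $n\le10$ is determined by $H_2$, $H_3$, $H_4$ and the Euler characteristic $\chi$. For $n\le 8$ one can omit $H_4$. We use this throughout.

The proof does not rely on a classification of the actions, even in dimension 7. Section \ref{s:tools} sets up the tools. In Section \ref{s:equiv} we show that, apart from a few cases handled directly, the equivariant cohomology is given by a polynomial ring and one relation. Section \ref{s:hom} deduces the homology one prime at a time and constructs the examples. The outcome of each case is recorded in a conclusion at the end of its subsection.

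\section{Basic Tools}\label{s:tools}

Let a compact connected group $G$ act with cohomogeneity one on a compact simply connected $n$-manifold $M$. We use the following facts from \cite[Sec.~1]{GWZ} and \cite[Sec.~1]{H1}. The action is determined by its group diagram $G\supset K^-,K^+\supset H$, where $K^\pm/H=S^{\ell_\pm}$ is the unit sphere of the slice representation $V_\pm$ and $\ell_\pm\ge1$. Conjugating $K^-$ by an element of $N(H)_0$ does not change $M$. The group $H$ is generated by the subgroups $H_\pm=H\cap K^\pm_0$. If $\ell_+\ge2$, then $H_+=H_0$ and $\pi_1(M)=\pi_1(G/K^-)$, so $K^-$ is connected. If both $\ell_\pm\ge2$, then $G/H$ is simply connected and $H$, $K^\pm$ are connected. If $K^\pm$ lie in a connected subgroup $L\subset G$, then $M$ is a bundle over $G/L$ whose fiber has diagram $L\supset K^-,K^+\supset H$.

We have $\chi(M)=\chi(G/K^-)+\chi(G/K^+)-\chi(G/H)$. If $G/K^+$ is orientable, the Thom isomorphism gives an exact sequence
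\begin{equation}\label{pair}
\cdots\to H_q(G/K^-)\to H_q(M)\to H_{q-\ell_+-1}(G/K^+)\to H_{q-1}(G/K^-)\to\cdots,
\end{equation}
and likewise with the signs exchanged. The connected groups acting effectively and transitively on spheres are $\SO(m)$, $\U(m)$, $\SU(m)$, $\Sp(m)$, $\Sp(m)\U(1)$, $\Sp(m)\Sp(1)$, $\Gt$, $\Spin(7)$ and $\Spin(9)$, with their usual actions \cite[7.13]{Be}.

Call a compact connected group $K$ \emph{plain} if its semisimple part $K^{ss}$ is a direct product of groups $\SU(m)$ and $\Sp(m)$. The fibration $BK^{ss}\to BK\to B(K/K^{ss})$ then shows that $H^*(BK;\Z)$ is a polynomial ring on generators of even degrees $d_i$, with $\sum(d_i-1)=\dim K$. We identify $H^2(BK;\Z)$ with the group of characters of $K$.

\subsection{Linear models}

A \emph{linear model} for the action consists of a compact connected group $L$, embeddings $K^\pm\to L$ which agree on $H$, and an orthogonal representation $V$ of $L$ whose unit sphere $S(V)$ has group diagram $L\supset K^-,K^+\supset H$. We require $\dim S(V)\ge3$, but $L$ need not be a subgroup of $G$.

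Given a linear model, embed $K^\pm$ diagonally in $G\times L$, as in the principal bundle construction of \cite{GZ}. Both $G$ and $L$ act freely on the resulting manifold, with quotients $S(V)$ and $M$. So the Borel construction $M_G=EG\times_GM$ is homotopy equivalent to the sphere bundle of $V$ over $BL$. Note that $\dim L-\dim S(V)=\dim H-1$.

\subsection{Presentations}\label{s:pres}

Let $\Lambda$ be $\Z$, $\Z[\frac12]$, $\Q$ or $\F_p$. A \emph{presentation} over $\Lambda$ consists of a polynomial ring $P$ over $\Lambda$ on variables of degrees $d_i\ge2$, a graded ring homomorphism $P\to H^*(M_G;\Lambda)$, and a homogeneous element $f\in P$ of assigned degree $e\ge4$, subject to two conditions. First, $H^*(M_G;\Lambda)=P/(f)$ if $f\ne0$, while for $f=0$ it is the free $P$-module on $1$ and a class of degree $e-1$. Second,
\begin{equation}\label{dim}
\textstyle\sum(d_i-1)-(e-1)=\dim H-1 .
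\end{equation}
The presentation is \emph{even} if $e$ and all $d_i$ are even.

A presentation over $\Lambda=\Z$ or $\Z[\frac12]$ gives one with the same degrees over $\Q$, and over $\F_p$ for each prime $p$ not invertible in $\Lambda$. This follows from the Bockstein sequence. Indeed, for $f\neq0$ the elements of $P/(f)$ killed by $p$ form the module $(f/p)/(f)\cong P/pP$ if $p$ divides $f$, and the zero module otherwise.

Suppose that $(L,V)$ is a linear model and that $H^*(BL;\Lambda)$ is polynomial with $\sum(d_i-1)=\dim L$. Put $N=\dim S(V)$. The Gysin sequence gives a presentation as follows. If the Euler class of $V$ is nonzero or $N$ is odd, let $P=H^*(BL;\Lambda)$ and let $f$ be the Euler class. Otherwise adjoin a class $y$ of degree $N$ which generates the cohomology of the fiber, and let $f$ be its monic quadratic relation.

We distinguish two types of actions. In both, $G$ is required to be plain.
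\begin{itemize}
\item The action has \emph{even type} if it has an even presentation over $\Z$. This holds whenever there is a linear model with $L$ plain.
\item The action has \emph{$\SO(3)$ type} if it has a linear model with $L=\SO(3)\times L'$, where $L'$ is plain and $V$ is one of
\begin{equation}\label{three}
\R^3\oplus\C_\psi,\qquad S^2_0\R^3,\qquad \R^3\otimes\C_\psi .
\end{equation}
Here $\psi$ is a character of $L'$, and $S^2_0$ denotes traceless symmetric matrices.
\end{itemize}

\subsection{The Koszul complex}

Let $G$ be plain, and take a presentation over $\F=\Q$ or $\F_p$ which is even or has $f\neq 0$. The polynomial generators of $H^*(BG;\Z)$ map into the image of $P$. Lift them to $P$, and call these lifts, together with $f$, the \emph{relations}. If a variable occurs as a linear term of a relation, use that relation to eliminate the variable and discard both. Repeat this as long as possible.

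What remains is a polynomial ring $\bar P$ on variables of degrees $d_1\ge\dots\ge d_u$, and relations $f_1,\dots,f_{u+c}$ without linear terms, of degrees $e_1\ge\dots\ge e_{u+c}$. Relations equal to zero are kept. We call $(d_1,\dots,d_u;e_1,\dots,e_{u+c})$ the \emph{reduced degrees}. Let $I$ be the ideal generated by the $f_j$ and $R=\bar P/I$. Let $\mathcal K$ be the homology of the Koszul complex $\bar P\otimes\bigwedge(y_1,\dots,y_{u+c})$, where $\deg y_j=e_j-1$ and $dy_j=f_j$. Elimination changes neither $c$ nor the number
\[
\nu=\#\{\text{relations of degree }6\}-\#\{\text{variables of degree }6\}.
\]
The degree estimates below are those of Friedlander and Halperin \cite{FH}, used here in any characteristic.

\begin{lem}\label{koszul}
The ring $R$ is finite dimensional, $c\ge0$, and all $e_j\ge4$. Moreover:
\begin{enumerate}
\item $e_i\ge2d_i$ for $i\le u$, each $d_i$ divides some $e_j\ge2d_i$, and
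\[
n=\sum_{i\le u}(e_i-d_i)+\sum_{j>u}(e_j-1)\ \ge\ \sum d_i+3c .
\]
\item $H^q(M;\F)\cong\mathcal K^q$ for $q\le5$, and for all $q$ if $c\le1$. In these degrees the image of $P$ in $H^*(M;\F)$ is $R$. In all cases $\chi(M)=\chi(\mathcal K)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Serre spectral sequence of $M\to M_G\to BG$, the module $H^*(M_G;\F)$ is finitely generated over $H^*(BG;\F)$. Hence $R$ is finite dimensional. Set any collection of variables equal to zero. By Krull's height theorem, at least as many relations as variables survive. Keeping the first $i$ variables gives $e_i\ge2d_i$ and $c\geq0$, and keeping only one gives the divisibility. The formula for $n$ follows from \eqref{dim} and $n=\dim G-\dim H+1$.

The Eilenberg--Moore spectral sequence \cite[Ch.~7]{Mc} converges to $H^*(M;\F)$ and has
\[
E_2=\operatorname{Tor}^{H^*(BG;\F)}(H^*(M_G;\F),\F).
\]
This is the Koszul homology of $P$ with respect to all the relations, since $f$ is either zero or not a zero divisor. Elimination does not change Koszul homology, so $E_2\cong\mathcal K$. Differentials raise the total degree by one and lower the homological degree by at least two.

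A remaining relation of degree 2 would be zero and would give a nonzero class in $H^1(M;\F)$. So all $e_j\ge4$, and classes of homological degree at least two have total degree at least 6. If $c\le1$ there are no such classes, because $I$ has depth $u$ and so $\mathcal K$ vanishes above homological degree $c$. This proves (2), the statement about $R$ being the edge homomorphism.
\end{proof}

\section{Computing the Equivariant Cohomology}\label{s:equiv}

Say that $M$ is \emph{listed} if it has the homology of one of the products in Theorem \ref{A}. We prove by induction on $n\le10$ that $M$ is listed. In this section we show that either $M$ is listed or it carries an action of even type or of $\SO(3)$ type.

\subsection{Reducing the group}\label{s:red}

Choose $G$ of least dimension among the groups acting on $M$ with cohomogeneity one. After passing to a finite cover, $G$ is a product of a torus and simply connected simple groups $G_i$. Let $\pr_i$ be the projection to $G_i$, and put $H_i=\pr_i(H_0)$. Then $H_i\ne G_i$, since otherwise the remaining factors would be transitive on $G/H$. For the same reason $G$ is semisimple when $G/H$ is simply connected. Also
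\begin{equation}\label{nine}
\textstyle\sum_i\dim G_i/H_i\le\dim G/H\le9 .
\end{equation}
Table \ref{t:sub} gives all proper closed connected subgroups of codimension at most 9 in simply connected simple groups. It follows from the classification of maximal subgroups \cite{Dy}; compare \cite{BK}.

\begin{table}[ht]
\small
\begin{tabular}{|c|l|}
\hline
$\SU(2)$ & $S^1$ [2], $1$ [3]\\
$\SU(3)$ & $\U(2)$ [4], $\SU(2)$ [5], $\SO(3)$ [5], $T^2$ [6], circles [7], $1$ [8]\\
$\Sp(2)$ & $\Sp(1)^2$ [4], $\U(2)$ [6], $\Sp(1)\times S^1$ [6], three classes of $\SU(2)$ [7],\\
 & $T^2$ [8], circles [9]\\
$\SU(4)$ & $\Sp(2)$ [5], $\U(3)$ [6], $\SU(3)$ [7], $\mathsf S(\U(2)\U(2))$ [8], $\SU(2)^2$ [9], $\SO(4)$ [9]\\
$\SU(5)$ & $\U(4)$ [8], $\SU(4)$ [9]\\
\hline
$\Sp(3)$ & $\Sp(2)\times\Sp(1)$ [8]\\
$\Gt$ & $\SU(3)$ [6], $\SO(4)$ [8]\\
$\Spin(7)$ & $\Spin(6)$ [6], $\Gt$ [7]\\
$\Spin(m+1)$ & $\Spin(m)$ [$m$], for $m=7,8,9$\\
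\hline
\end{tabular}
\smallskip
\caption{Subgroups, with codimensions in brackets.}\label{t:sub}
\end{table}

\begin{lem}\label{split}
$M$ is listed if $(G_1,H_1)$ is in the lower part of Table \ref{t:sub}, or is $(\SU(4),\SO(4))$, or is $(\SU(3),\SO(3))$ with $H_1\subset H$.
\end{lem}

\begin{proof}
Write $G=G_1\times G'$. The normal subgroup $H_0\cap G_1$ of the semisimple group $H_1$ has codimension at most $\dim G'-\dim(H_0\cap G')\le9-\dim G_1/H_1$. In the first two cases this is less than the dimension of every simple factor of $H_1$. So $H_1\subset H$ in all cases.

Since $H_1$ is a maximal connected subgroup of $G_1$, each $K^\pm_0$ is the product of $H_1$ or $G_1$ with a subgroup of $G'$. If $G_1\subset K_0^\pm$, then $S^{\ell_\pm}=G_1/H_1$, so $\ell_\pm\ge6$ and $H_\pm=H_0$. In either case $\pr_1(H_\pm)=H_1$. Hence $H=H_1\times H'$, and each of $K^\pm$ is $G_1\times H'$ or has the form $H_1\times K'$.

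If both have the second form, then $M=G_1/H_1\times M'$ with $M'$ simply connected of cohomogeneity one. As $\dim M'\ge2$, the first factor is a sphere, $\HP^2$, $W$ or $\Gt/\SO(4)$, and induction applies. Otherwise say $K^+=G_1\times H'$ and put $L=G_1K^-$. Then $M$ is a bundle over $G/L$ with fiber $S(V_+\oplus\R)$ or $S(V_+\oplus V_-)$, of dimension at least 7. The base is simply connected of dimension at most 3, so $M$ has the homology of a sphere or of a product of two spheres.
\end{proof}

From now on we assume that Lemma \ref{split} applies to no factor. In particular $G$ is plain.

\begin{lem}\label{sub}
If $H_0\subset K\subset G$ with $K$ closed and connected, then $K^{ss}$ is the direct product of its simple factors. Each factor is a group $\SU(m)$ or $\Sp(m)$, except for at most one factor $\SO(3)$, which lies in some $G_i=\SU(3)$. The group $H_0$ is plain.
\end{lem}

\begin{proof}
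By Table \ref{t:sub}, each $\pr_i(K^{ss})$ is a direct product of groups $\SU(m)$ and $\Sp(m)$, or is $\SO(3)\subset\SU(3)$. So the kernel of the map from the universal cover of $K^{ss}$ to $G_i$ is a product of subgroups of the simple factors. The same is then true of the intersection of these kernels, which proves the first claim. A simple factor fails to be simply connected only if all its nontrivial projections are $\SO(3)\subset\SU(3)$. For such an index $\dim G_i/H_i\ge5$, so by \eqref{nine} there is only one. If $H_0$ had such a factor, Lemma \ref{split} would apply.
\end{proof}

An $\SO(3)$ factor of $K^\pm_0$ is not contained in $H$, so it acts nontrivially on $S^{\ell_\pm}$. The list of transitive actions then gives $\ell_\pm=2$.

\begin{conclusion*}
We may assume that $G$ and $H_0$ are plain, and that each $K^\pm_0$ either is plain or has a factor $\SO(3)\subset\SU(3)$ acting transitively on $S^{\ell_\pm}=S^2$.
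\end{conclusion*}

\subsection{Actions with $\ell_-=\ell_+=1$}

Here $H_0$ is normal in $K^\pm$. The connected center of $K^\pm_0$ contains that of $H_0$ with codimension one, and $K^\pm$ acts on it through a finite group. So there is a circle $C_\pm$, central in $K^\pm_0$ and normal in $K^\pm$, with $K^\pm_0=H_0C_\pm$. Choose homomorphisms $c_\pm:\R\to C_\pm$ with $c_\pm^{-1}(H)=\Z$, and put $z_\pm=c_\pm(1)$. Then $H=H_0\langle z_-,z_+\rangle$ and $K^\pm=C_\pm H$. The element $z_\mp$ either centralizes or inverts $C_\pm$. The three resulting cases correspond to the orientability cases in \cite{GH}.

In each case we give a linear action of a group $\tilde L$ on a sphere, with isotropy groups $\tilde K^\pm\supset\tilde H$, and homomorphisms $\tilde K^\pm\to K^\pm$.

(a) \emph{Neither circle is inverted.} Let $\tilde L=C_-\times C_+$ act on $\C^2$ by characters of $C_\pm$ with kernels $\langle z_\pm\rangle$. Then $\tilde K^-=C_-\times\langle z_+\rangle$ and $\tilde K^+=\langle z_-\rangle\times C_+$. Map these to $K^\pm$ by multiplication.

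(b) \emph{Only $C_+$ is inverted.} Then $z_-$ both centralizes and inverts $z_+$, so $z_+^2=1$. Let $m$ be four times the order of $z_-$. Let $\tilde L=(\R/m\Z)\times S^3$ act on $\operatorname{Im}\mathbb H\otimes\C$, with $t\in\R/m\Z$ acting by the scalar $e^{\pi t\sqrt{-1}}$ and $S^3$ by conjugation. The isotropy groups of $j+\sqrt{-1}\,k$ and of $j$ are
\[
\tilde K^-=\{(t,\pm e^{i\pi t/2})\},\qquad \tilde K^+=\{(0,e^{j\pi t})\}\rtimes\langle(1,i)\rangle .
\]
Their intersection $\tilde H$ is generated by $(1,i)$ and $(0,-1)$. Send $(t,e^{i\pi t/2})$ to $c_-(t)$ and $(0,e^{j\pi t})$ to $c_+(t)$.

(c) \emph{Both circles are inverted.} The commutator $z_+z_-z_+^{-1}z_-^{-1}$ equals both $z_-^{-2}$ and $z_+^2$, so $z_+$ both inverts and centralizes it. Hence $z_-^2=z_+^2$ and $z_\pm^4=1$. Let $\tilde L=S^3$ act on $S^2_0\R^3$. Then $\tilde H=\langle i,j\rangle$, $\tilde K^-=\{e^{i\theta}\}\tilde H$ and $\tilde K^+=\{e^{j\theta}\}\tilde H$. Send $e^{i\pi t/2}$ to $c_-(t)$ and $e^{j\pi t/2}$ to $c_+(t)$.

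Since $C_\pm$ centralize $H_0$, we get surjections $H_0\times\tilde K^\pm\to K^\pm$. They agree on $H_0\times\tilde H$, which is the preimage of $H$ under both. So they have the same finite kernel $Z$. It is centralized by the groups $H_0\times\tilde K^\pm_0$, which generate $H_0\times\tilde L$. Let $H_0$ act trivially on the sphere. Then $Z$ is central and lies in the principal isotropy group, so it acts trivially. Thus $L=(H_0\times\tilde L)/Z$ gives a linear model.

In case (a) we have $L^{ss}=H_0^{ss}$, so $L$ is plain. In cases (b) and (c) let $g\in C_+$ be the image of $-1\in S^3$. The only possible nontrivial element in the kernel of $H_0^{ss}\times S^3\to L^{ss}$ is $(g^{-1},-1)$. Let $D$ be the identity component of the centralizer of $H_0$ in $G$. It contains $C_\pm$, and $z_-\in D$ inverts $C_+$, so $C_+\subset D^{ss}$. Lemma \ref{sub}, applied to $H_0D$, gives $H_0^{ss}\cap D^{ss}=1$. So if $g\neq1$, then $L^{ss}=H_0^{ss}\times S^3$ and $L$ is plain. If $g=1$, then $L^{ss}=H_0^{ss}\times\SO(3)$. The centerless factor $\SO(3)$ splits off from $L$, and $V$ is $\R^3\otimes\C_\psi$ or $S_0^2\R^3$.

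\begin{conclusion*}
If $\ell_-=\ell_+=1$, the action has even type or $\SO(3)$ type.
\end{conclusion*}

\subsection{Actions with a factor $\SO(3)$ in $K^+$}

Let $J=\SO(3)\subset G_1=\SU(3)$ be this factor, so that $\ell_+=2$ and $J\cap H=\SO(2)$. Since $H_0$ normalizes $J$ and $J\cap H$, we have $H_1=\SO(2)$.

Suppose first that $\ell_-=1$. Then $K^-=H_0C_-$ for a central circle $C_-$, so $\SO(2)$ is central in $K^-$. Hence $H$ acts on $V_+$ through $\SO(2)$, and $K^+=J\times N$, $H=\SO(2)\times N$, where $N$ is the kernel of $V_+$. The projection $H\to\SO(2)$ is trivial on $H_0^{ss}=(K^-)^{ss}$, so it extends to a character of $K^-$. If $L'$ is the kernel of this extension, then $K^-=\SO(2)\times L'$ and $L'$ is plain. The slice representation $V_-$ is a character $\psi$ of $L'$ with kernel $N$. So $\SO(3)\times L'$ acting on $\R^3\oplus\C_\psi$ is a linear model.

Suppose next that $\ell_-\ge2$. Then $G$ is semisimple, and by \eqref{nine} the pair $(G,H)$ is $(\SU(3),\SO(2))$ or $(\SU(3)\times\SU(2),\SO(2)\times S^1)$. In the second case $K^-\cap\SU(2)$ contains $S^1$ and is normal in $\pr_2(K^-)$, so $K^-=K_1\times K_2$ with $K_2=S^1$ or $\SU(2)$. If $K_2=S^1$, then $M=M'\times S^2$ and induction applies. If $K_2=\SU(2)$, then $K_1=\SO(2)$, and $L=J\times\SU(2)$ exhibits $M$ as an $S^5$-bundle over $W$. By the Gysin sequence it has the homology of $W\times S^5$.

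There remains $G=\SU(3)$, with $n=8$, $G/K^+=W$, and three choices of $K^-$.
\begin{itemize}
\item If $K^-=\SU(2)$, then \eqref{pair} gives $H_2(M)=0$ and $H_3(M)=\Z$, and $\chi=0$. These are the values for $S^3\times S^5$.
\item If $K^-=\U(2)$, then \eqref{pair} gives $H_2(M)=\Z/2$ and $H_3(M)=0$, and $\chi=3$. These are the values for $\Gt/\SO(4)$ \cite[\S17]{BH}.
\item If $K^-\cong\SO(3)$, an element conjugating $K^-$ to $K^+$ can be multiplied by an element of $K^+$ so as to centralize $H$. The centralizer of $H$ is a torus, so we may assume $K^-=K^+$. Then $M$ is an $S^3$-bundle over $W$ with a section, and has the homology of $W\times S^3$.
\end{itemize}

\begin{conclusion*}
If $K^-_0$ or $K^+_0$ is not plain, then $M$ is listed or the action has $\SO(3)$ type.
\end{conclusion*}

\subsection{The remaining actions with an odd $\ell_\pm$}

Now $K^\pm_0$ are plain. We may assume that $\ell_-$ is odd and $\ell_+\ge2$, so $K^-$ is connected.

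If $\ell_-=1$, write $K^-=H_0C_-$ and $C_-\cap H=\langle z\rangle$ as before. Then $K^+=K^+_0\langle z\rangle$ and $z$ centralizes $H_0$. We first determine how $z$ acts on $K^+_0$.

\begin{lem}\label{inner}
Either $z$ acts on $K^+_0$ by an inner automorphism, or the following holds. There is a factor $G_1=\Spin(5)$ such that $J=\Spin(4)\subset G_1$ is normal in $K^+$ and transitive on $S^{\ell_+}=S^3$, with $J\cap H=\Spin(3)$, and $z$ exchanges the simple factors of $J$.
\end{lem}

\begin{proof}
Since $K^+_0=(K^+_0)^{ss}H_0$, the element $z$ acts trivially on the center of the Lie algebra of $K_0^+$. It also acts trivially on the simple factors contained in $H$. By the list of transitive actions, an outer automorphism can arise in only two ways.

The first is that $z$ acts by an outer automorphism on a factor $J=\SU(m)$, $m\ge3$, which is transitive on the sphere. Choose $i$ with $\pr_iJ\ne1$. The group $H_i$ normalizes the nontrivial proper connected subgroup $\pr_i(J\cap H)$ of $\pr_iJ$, so it does not contain $\pr_iJ$. If $\pr_iJ\ne G_i$, then by Table \ref{t:sub} the group $\pr_iK^+_0$ is $\SU(m)$ or $\U(m)$ in $\SU(m+1)$. All its subgroups in the table contain $\SU(m)$, a contradiction. So $\pr_iJ=G_i$, on which $z$ acts by an inner automorphism. Thus this case does not occur.

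The second is that $K_0^+$ acts on $S^3$ as $\SO(4)$ and $z$ exchanges the factors of the corresponding normal subgroup $J=\Sp(1)^2$. Then each $\pr_i$ is trivial or locally injective on $J$. If it is locally injective, Table \ref{t:sub} shows that $\pr_iK^+_0$ has codimension 4 in $\Sp(2)$, or codimension at least 8 in $\SU(4)$. The group $H_i$ normalizes the image of the diagonal subgroup $J\cap H$, so it has codimension at least 3 in $\pr_iK^+_0$. By \eqref{nine} there is exactly one such $i$, and $G_i=\Sp(2)=\Spin(5)$.
\end{proof}

\emph{The $\Spin(5)$ case.} Choose an orthonormal basis of $\R^5$ so that $J$ is the stabilizer of $v_1$ and $\Delta=J\cap H$ is the stabilizer of $v_1$ and $v_2$. The group $K^-$ normalizes $\Delta$, so $\pr_1K^-\subset\Spin(2)\Delta$. Let $\theta:K^-\to S^1$ give the rotation of the plane of $v_1,v_2$, and let $\omega:K^-\to S^1$ be the slice representation, with kernel $H$. Since $z$ normalizes $J$ and exchanges its factors, $\theta(H)=\{\pm1\}$. Hence $\theta^2=\omega^d$ with $d$ odd.

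Choose $a$ with $d+4a=\pm1$. Identify $S^1$ with $\Spin(2)$ so that $t$ rotates the plane by $t^2$, and put $\gamma(g)=\pr_1(g)\omega(g)^a$. This homomorphism $K^-\to\Spin(2)\Delta$ agrees with $\pr_1$ on $H$. Its rotation character $\psi=\theta\omega^{2a}$ satisfies $\psi^2=\omega^{\pm1}$.

Let $L=\Spin(5)\times K^-/\Delta$, which is plain. Embed $K^-$ in $L$ by $\gamma$ and the quotient map. Embed $K^+$ by $\pr_1$ and the map $K^+\to K^+/J=H/\Delta$. These embeddings agree on $H$. Let $L$ act on $\C^5$ by $(b,g\Delta)w=\psi(g)^{-1}bw$. This is the standard action of $\SO(5)\SO(2)$. The isotropy groups along $\cos t\,v_1-\sqrt{-1}\sin t\,v_2$ are $K^+$ for $t=0$, $K^-$ for $t=\pi/4$, and $H$ in between. So the action has even type.

\emph{All other cases.} We use an integral version of the Mayer--Vietoris computation that Carlson, Goertsches, He and Mare carried out over $\Q$ \cite{CGHM}. Coefficients here are in $\Z$. Let $A=H^*(BK^-)$ and $h=|H/H_0|$. We claim that there are a polynomial ring $B$ on variables of even degree with $\sum(d_i-1)=\dim K^++\ell_-$, a variable $x\in B$ of degree $\ell_-+1$, and a nonzero $x'\in A$, such that
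\[
H^*(BK^+)=B/(hx),\quad H^*(BK^+_0)=B/(x),\quad H^*(BH)=A/(hx'),\quad H^*(BH_0)=A/(x'),
\]
and such that $x$ and $x'$ have the same image in $H^*(BH)$.

If $\ell_-\ge3$, all groups are connected. Take $B=H^*(BK^+)[x]$ and let $x'$ be the Euler class of $V_-$. It is nonzero because $H^{\rm odd}(BH)=0$, and the Gysin sequence gives the claim.

If $\ell_-=1$, let $x'$ be a character of $K^-$ with kernel $H_0$. It defines a faithful character $\xi$ of $K^+/K^+_0=H/H_0$. By Lemma \ref{inner} we can multiply $z$ by an element of $(K^+_0)^{ss}$ to obtain a central element $z'$ of $K^+$. A power of $z'$ is central in $(K^+_0)^{ss}$, so $z'$ has finite order $hm$. Choose a primitive $hm$-th root of unity $\zeta$ with $\zeta^m=\xi(z')$. The group $\hat K=(K^+\times S^1)/\langle(z',\zeta^{-1})\rangle$ is connected and plain. Its character $x(g,t)=\xi(g)t^m$ has kernel $K^+_0$, so it is primitive, and its $h$-th power has kernel $K^+$. Take $B=H^*(B\hat K)$. The Gysin sequences of the four circle bundles give the claim.

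Lift $B\to H^*(BH)$ to a graded homomorphism $\varphi:B\to A$ with $\varphi(x)=x'$. The induced map $\bar\varphi:B/(x)\to A/(x')$ comes from the sphere bundle $S^{\ell_+}\to BH_0\to BK^+_0$. We have $M_G\simeq BK^-\cup_{BH}BK^+$, and $A\to H^*(BH)$ is onto. So $H^*(M_G)$ is the fiber product
\[
H^*(M_G)=A\times_{A/(hx')}B/(hx).
\]

If $\ell_+$ is odd, then $\bar\varphi$ is onto and its kernel is generated by the Euler class. Since $x'$ is not a zero divisor, the graded Nakayama lemma gives $A=B/(g)$ with $\deg g=\ell_++1$. The fiber product is then $B/((g)\cap(hx))=B/(hxg)$.

If $\ell_+$ is even, then $A/(x')$ is free over $B/(x)$ on $1$ and a class of degree $\ell_+$. By Nakayama's lemma again, $A$ is free over $B$ on $1$ and a lift $t$ of that class. The fiber product is the subring $B+hxA=B\oplus Bv$ of $A$, where $v=hxt$. This is the quotient of the polynomial ring $B[v]$ by a monic quadratic.

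In both cases all degrees are even, and the left side of \eqref{dim} is $\dim K^++\ell_--(\ell_-+\ell_++1)=\dim H-1$.

\begin{conclusion*}
If $K_0^\pm$ are plain, $\ell_-$ is odd and $\ell_+\ge2$, the action has even type.
\end{conclusion*}

\subsection{The remaining actions with both $\ell_\pm$ even}

Now $G$ is semisimple, and $K^\pm$ and $H$ are connected and plain. Exactly one simple factor $J_\pm$ of $K^\pm$ acts nontrivially on $V_\pm$. Put $Q_\pm=J_\pm\cap H$, a normal subgroup of $H$. The pair $(J_\pm,Q_\pm)$ is $(\SU(2),S^1)$ or $(\Sp(2),\Sp(1)^2)$. Fix a biinvariant metric on $G$, and let $N_\pm$ be the connected normal subgroup of $H$ orthogonal to $Q_\pm$ with $H=Q_\pm N_\pm$. Then $K^\pm=J_\pm N_\pm$, and the two factors commute.

If $Q_-=Q_+$, then $N_-=N_+$. Every automorphism of $Q_\pm$ extends to $J_\pm$, so there is an isomorphism $J_-\to J_+$ which is the identity on $Q_-$. As $J_\pm\cap N_\pm\subset Q_\pm$, it extends to an isomorphism $K^-\to K^+$ which is the identity on $H$. So $K^+$ acting on $V_+\oplus\R$ is a linear model.

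If $J_-$ and $J_+$ commute, then $L=J_-J_+H$ is plain by Lemma \ref{sub}, since its simple factors are $J_\pm$ and factors of $H$. It acts on $V_\pm$ through the adjoint group of $J_\pm$, and $V_-\oplus V_+$ is a linear model.

So assume that $Q_-\ne Q_+$, and choose $i$ such that $\pr_iJ_-$ and $\pr_iJ_+$ do not commute. Suppose $J_+=\Sp(2)$. By Table \ref{t:sub} we have $\pr_iK^+=\pr_iJ_+$, and so $H_i=\pr_iQ_+$. Its normal subgroup $\pr_iQ_-$ cannot be a circle, so $J_-=\Sp(2)$ and $\pr_iQ_-=H_i$. Then each of $Q_\pm$ is the product of the simple factors of $H$ which $\pr_i$ does not kill, contradicting $Q_-\neq Q_+$. By symmetry, $J_\pm$ are both $\SU(2)$, and $Q_\pm$ are distinct central circles of $H$.

The torus $Q_-Q_+$ acts on the Lie algebra of $J_\pm$ by a root which vanishes on the orthogonal complement of $Q_\pm$. These two roots are independent, and both factor through $\pr_i$. So $\pr_i(Q_-Q_+)$ is a central 2-torus of $H_i$. By Table \ref{t:sub}, $H_i=T^2$ and $G_i$ is $\SU(3)$ or $\Sp(2)$, and the $\pr_iJ_\pm$ are distinct root subgroups.

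Let $G_i=\SU(3)$. By \eqref{nine}, the only other possible factor is $\SU(2)$. No two roots of $\SU(3)$ are orthogonal, so $Q_\mp$ does not centralize $J_\pm$. Hence if one of $J_\pm$ projected onto an $\SU(2)$ factor, so would the other. The projections would not commute, which we have just seen is impossible in $\SU(2)$. So $J_\pm\subset G_i$ and $H=T^2\times H'$. The plain group $G_i\times H'$, acting by the adjoint representation of $G_i$, is a linear model.

Let $G_i=\Sp(2)$. Then $G=\Sp(2)$ and $H=T^2$ by \eqref{nine}. If the two roots have different lengths, $M$ is the unit sphere of the adjoint representation. The two long root subgroups commute. Two short roots give the diagram of the action of $\SO(5)$ on the oriented 3-planes in $\R^6$, so that $M=\SU(4)/\SO(4)$ and $H_2(M)=\Z/2$. The Poincar\'e polynomial of this space is $(1+t^2)(1+t^3)(1+t^4)$ in characteristic 2 and $(1+t^4)(1+t^5)$ otherwise \cite[Ch.~III, \S6]{MT}. So it has the homology of $W\times S^4$.

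\begin{conclusion*}
If $K^\pm$ are plain and $\ell_\pm$ are even, then $M$ is listed or the action has even type.
\end{conclusion*}

\section{Computing the Homology Groups}\label{s:hom}

To complete the induction we must show that $M$ is listed when the action has even type or $\SO(3)$ type. In this section $H_q$ means $H_q(M;\Z)$, and $b_q$ is the rational Betti number unless a field is named.

\subsection{Actions of even type}\label{s:even}

More generally, suppose that $G$ is plain and that there is an even presentation over $\Lambda=\Z$ or $\Z[\frac12]$. Let $p$ be a prime which is not invertible in $\Lambda$, and apply Lemma \ref{koszul} with $\F=\Q$ or $\F_p$. The reduced degrees depend on $\F$, but $c$ does not, and $c\equiv n \pmod 2$.

In degrees 2 and 4 the Koszul complex consists of $\bar P$ alone. So every class in $H^2(M;\F_p)$ or $H^4(M;\F_p)$ comes from $P$, and hence lifts to coefficients in $\Lambda$. It follows that $H^3(M;\Z)$ and $H^5(M;\Z)$ have no $p$-torsion, and neither do $H_2$ and $H_4$. Also, $\chi(M)$ is the value at $t=1$ of
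\begin{equation}\label{series}
\textstyle\prod(1-t^{e_j})\big/\prod(1-t^{d_i}).
\end{equation}
So $\chi(M)>0$ if $c=0$, and $\chi(M)=0$ if $c>0$.

\emph{Suppose $c=0$.} The relations form a regular sequence, so $H^*(M;\F)=R$ is concentrated in even degrees and has Poincar\'e polynomial \eqref{series}. In particular there is no $p$-torsion.

We claim that $d_i$ divides $e_i$ for all $i$. If this fails for some $i$, then $d_i\ge4$ and $e_i-d_i\ge6$. If a second variable has degree at least 4, then $n\le10$ forces the degrees $(4,4;10,8)$. But then $f_1=0$, which is impossible. Otherwise $i=1$, and $d_1$ divides some $e_j\ge8$ with $d_j=2$. This gives $n\ge12$, and the claim follows. So \eqref{series} is a product of polynomials $1+t^d+\dots+t^{md}$ with $d$ even and $md\le10$. These are the Poincar\'e polynomials of spheres, complex projective spaces and $\HP^2$.

\emph{Suppose $c>0$.} Let $a$ and $a'$ be the numbers of variables of degrees 2 and 4. Let $m$ be the number of relations of degree 4, and $\rho$ the dimension of their span. By Lemma \ref{koszul}, the Betti numbers over $\F$ are
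\[
(b_2,b_3,b_4)(\F)=\Bigl(a,\ m-\rho,\ \tfrac12a(a+1)+a'-\rho\Bigr).
\]
Here $\rho\le\min(m,\frac12a(a+1))$. Also $m-\rho\le c$, since $I$ needs at least $u$ generators. Table \ref{t:even} gives all even degrees allowed by Lemma \ref{koszul}(1), with all triples allowed by these inequalities. To obtain it, run through the $d_i$ with $\sum d_i\le n-3c$ and use $\sum e_j=n+c+\sum d_i$. The divisibility condition removes only $(4;10,4)$.

\begin{table}[ht]
\small
\begin{tabular}{|c|l|l|l|}
\hline
$n$ & reduced degrees & $(b_2,b_3,b_4)$ & Betti numbers of\\
\hline\hline
3 & $(\,;4)$ & $(0,1,0)$ & $S^3$\\
\hline
5 & $(\,;6)$ & $(0,0,0)$ & $S^5$\\
 & $(2;4,4)$ & $(1,1,0)$ & $S^2\times S^3$\\
\hline
6 & $(\,;4,4)$ & $(0,2,0)$ & $S^3\times S^3$\\
\hline
7 & $(\,;8)$ & $(0,0,0)^*$ & \\
 & $(4;8,4)$ & $(0,1,1)$ & $S^4\times S^3$\\
 & $(2;6,4)$ & $(1,0,0)^*$, $(1,1,1)$ & $\CP^2\times S^3$\\
 & $(2,2;4,4,4)$ & $(2,0,0)^*$, $(2,1,1)$ & $(S^2)^2\times S^3$\\
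\hline
8 & $(\,;6,4)$ & $(0,1,0)$ & $S^3\times S^5$\\
 & $(2;4,4,4)$ & $(1,2,0)$ & $S^2\times(S^3)^2$\\
\hline
9 & $(\,;4,4,4)$ & $(0,3,0)$ & $(S^3)^3$\\
 & $(\,;10)$ & $(0,0,0)$ & $S^9$\\
 & $(4;8,6)$ & $(0,0,1)$ & $S^4\times S^5$\\
 & $(6;12,4)$ & $(0,1,0)$ & $S^6\times S^3$\\
 & $(2;6,6)$ & $(1,0,1)$ & $\CP^2\times S^5$\\
 & $(4,2;8,4,4)$ & $(1,1,1)$ & $\CP^3\times S^3$\\
 & $(2;8,4)$ & $(1,0,0)^*$, $(1,1,1)$ & $\CP^3\times S^3$\\
 & $(2,2;6,4,4)$ & $(2,0,1)^*$, $(2,1,2)$ & $S^2\times\CP^2\times S^3$\\
 & $(2,2,2;4,4,4,4)$ & $(3,0,2)^*$, $(3,1,3)$ & $(S^2)^3\times S^3$\\
\hline
10 & $(\,;6,6)$ & $(0,0,0)$ & $S^5\times S^5$\\
 & $(\,;8,4)$ & $(0,1,0)^*$ & \\
 & $(4;8,4,4)$ & $(0,2,1)$ & $S^4\times(S^3)^2$\\
 & $(2;6,4,4)$ & $(1,1,0)^*$, $(1,2,1)$ & $\CP^2\times(S^3)^2$\\
 & $(2,2;4,4,4,4)$ & $(2,1,0)^*$, $(2,2,1)$ & $(S^2)^2\times(S^3)^2$\\
\hline
\end{tabular}
\smallskip
\caption{Even presentations with $c>0$. The last column refers to the unstarred triple.}\label{t:even}
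\end{table}

Let $\tau$ be the number of cyclic summands in the $p$-torsion of $H_3$. By universal coefficients, the triple over $\F_p$ is the rational triple plus $(0,\tau,\tau)$. Both triples occur in Table \ref{t:even} for the same $n$. Hence $\tau\le1$, and $\tau=0$ unless the rational triple is starred. The starred triples are the rational Betti numbers of $E^7_{k,r}$, $E^7_{k,r}\times S^2$ and $E^7_{k,r}\times S^3$ for $k=0,1,2$. These manifolds have free $H_2$ and $H_4$, and torsion $\Z/r$ in $H_3$.

\begin{conclusion*}
Given an even presentation over $\Lambda$, the groups $H_2\otimes\Lambda$ and $H_4\otimes\Lambda$ are free. The torsion of $H_3\otimes\Lambda$ is cyclic, and it vanishes unless $\chi=0$ and the rational triple is starred. If the action has even type, then $M$ is listed.
\end{conclusion*}

\subsection{Actions of $\SO(3)$ type}

Since $H^*(B\SO(3);\Z[\frac12])=\Z[\frac12][p_1]$, there is an even presentation over $\Z[\frac12]$. So Section \ref{s:even} controls the rational homology and the odd torsion.

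We have $\pi_2(M_G)=\pi_1(L)$, because $\dim S(V)\ge4$. The fibration $G\to M\to M_G$ identifies $\pi_2(M)$ with the kernel of a homomorphism from $\pi_1(L)$ to the free abelian group $\pi_1(G)$. Hence
\[
H_2=\Z^k\oplus\Z/2,\qquad k=b_2 .
\]
It remains to study $H_3$ and $H_4$ at the prime 2.

\emph{The presentation over $\F_2$.} We have $H^*(BL;\F_2)=\F_2[w_2,w_3]\otimes H^*(BL';\F_2)$, with $\Sq^1w_2=w_3$. Consider the representations \eqref{three}.
\begin{itemize}
\item For $\R^3\otimes\C_\psi$, the Euler class $f$ has degree 6. It is nonzero, since it restricts to $w_3^2$ on $B\SO(3)$.
\item For $\R^3\oplus\C_\psi$ with $\psi$ not divisible by 2, we have $f=w_3\psi\ne0$.
\item In the other cases the integral Euler class vanishes, because that of $\R^3$ has order 2 and $H^5(B\SO(3);\Z)=0$. So we adjoin the reduction of an integral class of degree 4, and $f\ne0$ has degree 8.
\end{itemize}
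In each case $\nu$ has the same value as for the rational presentation. All variables other than $w_2,w_3$ have even degree and are reductions of integral classes.

The relations of degree 2 are reductions of integral classes, so they are killed by $\Sq^1$ and do not involve $w_2$. There is no relation of degree 3. So $w_2$ and $w_3$ are not eliminated, and Lemma \ref{koszul} gives $n\ge5+3c$. Thus $c\le1$, and $H^*(M;\F_2)\cong\mathcal K$ contains $R$ as a subring. The variables of degree 2 in $\bar P$ are $w_2,x_1,\dots,x_k$. All relations have even degree, except possibly one of the form $w_3x$ with $x$ in the span of the $x_i$. On $R$, the operation $\Sq^1$ is induced by the derivation $\delta=w_3\,\partial/\partial w_2$. In particular $\delta I\subset I$.

\begin{lem}\label{degrees}
Some relation has degree 6 and contains the monomial $w_3^2$. Some relation contains a monomial $w_2^m$ with $m$ even.
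\end{lem}

\begin{proof}
Since $R$ is finite dimensional, some relation contains a power of $w_3$. Its degree is not 5, so it is even and hence divisible by 6. As $\sum d_i\le10$, we have $d_1\in\{3,4\}$. So $e_1\ge12$ would give $n\ge9+2$ or $n\ge8+3+2$. This proves the first claim.

Let $\bar I\subset\F_2[w_2,w_3]$ be the image of $I$ when the other variables are set to zero. It is $\delta$-invariant and generated in even degrees, so its elements of odd degree lie in $w_3\bar I$. Let $m$ be least such that a homogeneous $g\in\bar I$ contains $w_2^m$. Then some relation contains $w_2^m$. If $m$ were odd, $\delta g/w_3\in\bar I$ would contain $w_2^{m-1}$, a contradiction.
\end{proof}

\emph{The possible degrees.} By Lemma \ref{koszul}(1), the variables have degrees $(3,2)$, $(3,2,2)$, $(4,3,2)$ or $(3,2,2,2)$, and only the first two allow $c=1$. We have $\sum e_j=n+c+\sum d_i$ and $e_i\ge2d_i$. The $e_j$ include 6 and a multiple of 4, and all are even except for at most one 5. The solutions with $n\le10$ are those in Table \ref{t:two}, together with $(4,3,2;8,6,5)$. For the latter $k=0$, so the relation of degree 5 is zero, which is impossible when $c=0$.

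\begin{table}[ht]
\small
\begin{tabular}{|c|l|c|c|c|l|}
\hline
$n$ & reduced degrees over $\F_2$ & $(\bar b_3,\bar b_4)$ & $\sigma$ & $(b_2,b_3,b_4)$ & homology of\\
\hline\hline
5 & $(3,2;6,4)$ & $(1,0)$ & & $(0,0,0)$ & $W$\\
\hline
7 & $(3,2,2;6,4,4)$ & $(1,1)$ & 1 & $(1,0,0)^*$ & $Y_r^7$\\
\hline
8 & $(3,2;6,4,4)$ & $(2,0)$ & & $(0,1,0)$ & $W\times S^3$\\
 & $(3,2,2;6,5,4)$ & $(1,2)$ & 0 & $(1,0,2)$ & $X^8$\\
\hline
9 & $(3,2;8,6)$ & $(1,1)$ & & $(0,0,1)$ & $W\times S^4$\\
 & $(4,3,2;8,6,4)$ & $(1,1)$ & & $(0,0,1)$ & $W\times S^4$\\
 & $(3,2;6,5,4)$ & $(1,1)$ & & $(0,0,1)$ & $W\times S^4$\\
 & $(3,2,2;6,6,4)$ & $(1,2)$ & 1 & $(1,0,1)$ & $W\times\CP^2$\\
 & $(3,2,2,2;6,4,4,4)$ & $(1,3)$ & 2 & $(2,0,1)^*$ & $Y^7_r\times S^2$\\
\hline
10 & $(3,2;6,6,4)$ & $(1,0)$ & & $(0,0,0)$ & $W\times S^5$\\
 & $(3,2,2;6,4,4,4)$ & $(2,1)$ & 1 & $(1,1,0)^*$ & $Y^7_r\times S^3$\\
 & $(3,2,2,2;6,5,4,4)$ & $(1,4)$ & 1 & $(2,0,3)$ & $X^8\times S^2$\\
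\hline
\end{tabular}
\smallskip
\caption{Actions of $\SO(3)$ type.}\label{t:two}
\end{table}

We now justify the remaining columns of Table \ref{t:two}.

\emph{The mod 2 Betti numbers $\bar b_q$.} If $c=0$, the Poincar\'e polynomial is \eqref{series}. If $c=1$, one relation is redundant, as follows. For variables of degrees $(3,2)$, Lemma \ref{degrees} gives two relations generating $(w_2^2,w_3^2)$. This ideal contains the third relation, which has degree 4 or 6 or is zero. So the Poincar\'e polynomial is $(1+t^2)(1+t^3)(1+t^{n-5})$. For $(3,2,2;6,4,4,4)$, the ideal $I$ is zero in degree 5. So $\delta$ kills the three relations of degree 4, and they lie in the span of $w_2^2$ and $x_1^2$. The Poincar\'e polynomial is therefore $(1+t^2)^2(1+t^3)^2$.

These polynomials give $\chi=6$ for $(3,2,2;6,5,4)$, $\chi=12$ for $(3,2,2,2;6,5,4,4)$, and $\chi=0$ in the other rows.

\emph{The number $\sigma$.} For $k\ge1$, let $\sigma$ be the rank of $\Sq^1$ on $H^4(M;\F_2)$. It is the number of summands $\Z/2$ in $H_4$. In these rows $H^4(M;\F_2)$ lies in $R$, so the image of $\Sq^1$ is spanned by the classes $w_3x_i$. Hence $\sigma=k-1$ if there is a relation of degree 5 (it is nonzero, since $c=0$ in those rows), and $\sigma=k$ otherwise.

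\emph{The rational Betti numbers.} We have $b_2=k$, and $b_3\le\bar b_3-1$ because of the torsion in $H_2$. If $\chi>0$, the odd Betti numbers vanish by Section \ref{s:even}, and $\chi$ determines $b_4$. If $\chi=0$, the triple occurs in Table \ref{t:even}. This determines it, except when $n=9$ and $k\le1$. For $k=0$ the candidates for the rational degrees are $(\,;10)$ and $(4;8,6)$, and $\nu=1$ selects the second. For $k=1$ they are $(2;8,4)$ and $(2;6,6)$, and $\nu=2$ selects the second.

\emph{The torsion.} In every row $\bar b_3=b_3+1$, so $H_3$ has no 2-torsion. The 2-torsion of $H_4$ then has $\bar b_4-b_4$ cyclic summands. This number is $0$ when $k=0$, and it is $\sigma$ when $k\ge1$. So that torsion is trivial or $(\Z/2)^\sigma$, respectively. By Section \ref{s:even}, the only odd torsion in $H_3$ or $H_4$ is a cyclic subgroup of $H_3$ in the starred rows. By the K\"unneth formula, $H_2$, $H_3$, $H_4$ and $\chi$ agree with those of the manifold in the last column.

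\begin{conclusion*}
If the action has $\SO(3)$ type, then $M$ is listed. This completes the induction and proves the ``only if'' part of Theorem \ref{A}.
\end{conclusion*}

\subsection{Realizing the list}\label{s:real}

The product of a cohomogeneity one manifold with a homogeneous space has cohomogeneity one. The isotropy actions on $S^m$, $\CP^m$ and $\HP^2$ have cohomogeneity one, and there are such actions on $W$ \cite[Thm.~C]{H1} and on $\Gt/\SO(4)$ \cite{Ga}. So it is enough to construct the manifolds of Table \ref{t:exc}.

Let $E^7_{0,r}$ be the Brieskorn variety $z_0^r+z_1^2+\dots+z_4^2=0$, $|z|=1$, with its action of $\SO(2)\SO(4)$. It is 2-connected with $H_3=\Z/r$ \cite[Cor.~V.9.3]{Br}.

The unit sphere bundle of a sum of two homogeneous complex line bundles has cohomogeneity one, if we add the 2-torus acting on the fibers. Let $E^7_{1,r}$ be the sphere bundle of $\mathcal O(1)\oplus\mathcal O(r)$ over $\CP^2$. Let $E^7_{2,r}$ be that of $\mathcal O(r,0)\oplus\mathcal O(0,1)$ over $S^2\times S^2$. Both bundles have Euler number $r$, so the Gysin sequence gives $H_2=\Z^k$ and $H_3\cong H^4=\Z/r$.

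Put $Y^7_1=W\times S^2$. For odd $r\ge3$, write $\{p,q\}=\{\frac{r-1}2,\frac{r+1}2\}$ with $p$ even, and let $Y^7_r$ have the diagram
\[
S^3\times S^3\ \supset\ \{(e^{i\theta},e^{i\theta})\},\ \{(e^{jp\theta},e^{jq\theta})\}\cdot H\ \supset\ H=\langle(i,i)\rangle .
\]
By \cite[Sec.~3.1, Case 2]{EU}, it is simply connected with $H^5=\Z\oplus\Z/2$ and $H^4=\Z/|p^2-q^2|=\Z/r$.

Finally, let $X^8$ have the diagram
\[
\SU(3)\ \supset\ T^2,\ \SO(3)\ \supset\ \SO(2),
\]
where $T^2$ is the centralizer of $\SO(2)$. This action appears in \cite[Thm.~3.1]{Ga}. We have $\pi_1(X)=\pi_1(\SU(3)/T^2)=0$. The sequence \eqref{pair} for the pair $(X,W)$ gives $H_3(X)=0$ and an exact sequence $0\to\Z/2\to H_2(X)\to\Z\to0$. Since $\chi(X)=6$, it follows that $H_4(X)=\Z^2$.

\begin{conclusion*}
Every product in Theorem \ref{A} has a cohomogeneity one action. This completes the proof of the theorem.
\end{conclusion*}

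\subsection{Dimension eleven}\label{s:11}

Let $x,y$ be the standard generators of $H^2(\CP^2\times\CP^2)$, and let $r,s\ge1$. Let $M^{11}$ be the sphere bundle of the sum of the line bundles with Chern classes $rx$ and $x+sy$. It is simply connected and has cohomogeneity one. Multiplication by the Euler class $r(x^2+sxy)$ sends $x$ to $rs\,x^2y$ and $y$ to $r\,x^2y+rs\,xy^2$. By the Gysin sequence, the torsion of $H_3$ is $\Z/r$, while
\[
H_5\cong H^6\cong\Z/r\oplus\Z/rs^2 .
\]
In a product of the form given in Theorem \ref{A}, the odd torsion in every degree is a sum of copies of the odd torsion of $H_3$. For odd $s>1$, this fails for $M^{11}$.

\begin{conclusion*}
The statement of Theorem \ref{A} is false for $n=11$.
\end{conclusion*}

\end{document}
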